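\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}

\title{\bfseries Balancing Product Grid Graphs by Counting Closed Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cartesian product of $d$ paths, or of $d$ cycles, gains spanning trees when its side lengths are balanced at fixed volume in the sense of logarithmic majorization, even in the presence of a further connected factor. Zhang proved this using Bessel functions, the Hartman--Watson representation, and a convexity property of the Jacobi theta function. We give a short elementary proof of the full theorem, including its equality case. A count of closed walks writes the heat trace of the path or cycle on $s$ vertices as a nonnegative constant plus a positive combination of the functions $\max(s,r)$, $r\ge1$. The required convexity can be read off from this formula. The formula also answers a question of Zhang: for boxes in every dimension $d\ge2$, the logarithmic gain is at least $\frac12\log\frac{d+1}{d-1}$ times the decrease in half the edge boundary.
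\end{abstract}

\section{Introduction}

For a finite connected graph $G$, write $\tau(G)$ for its spanning-tree count. We ask how this count depends on the side lengths of a product of paths $P_s$, $s\ge1$, or of cycles $C_s$, $s\ge3$, when the number of factors and the number of vertices are prescribed.

Zhang~\cite[Theorem~3.2]{ZhangProduct} showed that the count increases strictly as the logarithms of the side lengths become more even in the majorization order. His proof has two parts. A short reduction passes from spanning trees to the heat trace of a single factor. The substantial part shows that the logarithm of this trace is strictly convex in $\log s$. For that purpose the trace is extended to real $s$ by Bessel functions of real order, and the Hartman--Watson representation turns the extension into a mixture of theta functions. These are handled by a variance estimate and Poisson summation, and H\"older's inequality carries their convexity to the mixture and then from cycles to paths.

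We keep the reduction and replace the whole second part by the finite identity
\[
  \sum_{j=0}^{s-1}\Bigl(2\cos\frac{\pi j}{s}\Bigr)^{k}
  =\sum_{\gamma}\max\bigl(s,r(\gamma)\bigr),\qquad k\text{ even}.
\]
Here $\gamma$ runs over the closed walks of length $k$ on $\Z$ starting at $0$, and $r(\gamma)$ is the number of integers that $\gamma$ visits. The left side gives the spectral moments needed for both paths and cycles. The right side makes sense for real $s$, and it is built from functions that are visibly log-convex in $\log s$.

\subsection{Our Contributions}

\begin{enumerate}
\item[(1)] \emph{An elementary proof of the balancing theorem} (Theorem~\ref{thm:main}). The proof covers paths and cycles together, allows any fixed connected factor, and settles the equality case. It uses no special functions and no numerical estimates. Its only outside inputs are the textbook facts listed in Section~\ref{sec:prelim}.
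\item[(2)] \emph{A boundary estimate in all dimensions} (Proposition~\ref{prop:quant}). Isolating a few terms of the same formula bounds the gain for boxes below by a positive multiple of the decrease in boundary size. Whether such a bound exists for $d\ge3$ was asked in~\cite[Section~6]{ZhangProduct}.
\end{enumerate}

\subsection{Related Work}

\paragraph{Relation to earlier work.}
Theorem~\ref{thm:main} is due to Zhang, and~\cite{ZhangProduct} contains the only earlier proof of the full statement that we know. The plan of comparing heat traces by Karamata's inequality and then integrating is taken from that paper. The case of two paths with no further factor was proved before, with a sharp constant, in~\cite{ZhangRect}. The theta-function convexity used in~\cite{ZhangProduct} appears in work of Faulhuber and Steinerberger~\cite{FS}, and the mixture representation comes from Hartman and Watson~\cite{HW}. We need neither.

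The counting tools are known. Da Fonseca, Glasser, and Kowalenko~\cite[Section~5]{FGK} use cosine power sums to enumerate closed walks on paths and cycles. The reflection principle is classical~\cite[Chapter~III]{Feller}, as is the range distribution of a closed walk on $\Z$; see~\cite{BPY} for its history and its connection with theta functions. Closest to our argument is Zhang's study of subgraphs of the square lattice~\cite[Sections~2.2 and~3.3]{ZhangIso}. There, closed walks in the planar dual are counted through their translates, and reflection at a first visit evaluates a sum of their spans. Our contribution is to combine these two counts into a positive formula for the one-dimensional traces, from which the theorem follows in every dimension and for both boundary conditions.

\paragraph{Organization.}
Section~\ref{sec:prelim} lists the standard facts. Section~\ref{sec:main} contains the entire proof of the balancing theorem. Section~\ref{sec:quant} adds the boundary estimate, and Section~\ref{sec:remarks} comments on the scope of the method.

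\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $L_G$ is the combinatorial Laplacian. For $X\in\{P,C\}$ and $\bn=(n_1,\ldots,n_d)$, put $X_{\bn}=X_{n_1}\square\cdots\square X_{n_d}$.

\subsection{Spectra}

The following facts can be found in~\cite[Chapter~1]{BH}. By the Matrix--Tree Theorem, a connected graph $G$ on $N$ vertices has $N-1$ positive Laplacian eigenvalues, and their product is $N\tau(G)$. Laplacian eigenvalues add under Cartesian products, so the \emph{heat trace} $h_G(t)=\Tr e^{-tL_G}$ satisfies $h_{G\square G'}=h_Gh_{G'}$.

For an integer $s\ge1$, set
\[
  a_j=2\cos(\pi j/s),\qquad 0\le j\le s-1.
\]
The Laplacian eigenvalues of $P_s$ are $2-a_j$. Those of $C_s$, for $s\ge3$, are $2-2\cos(2\pi j/s)=4-a_j^2$. Hence
\begin{equation}\label{eq:traces}
  h_{P_s}(t)=e^{-2t}\sum_{j=0}^{s-1}e^{ta_j},
  \qquad
  h_{C_s}(t)=e^{-4t}\sum_{j=0}^{s-1}e^{ta_j^2}.
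\end{equation}
We have $a_0=2$, while $a_1,\ldots,a_{s-1}$ are the \emph{adjacency} eigenvalues of the path with vertex set $\{1,\ldots,s-1\}$, with eigenvectors $v\mapsto\sin(\pi jv/s)$. This path is empty when $s=1$.

\subsection{Majorization}

A vector $x\in\R^d$ \emph{majorizes} $y\in\R^d$ if their coordinate sums agree and, for each $k$, the $k$ largest coordinates of $x$ sum to at least as much as the $k$ largest of $y$. Karamata's inequality~\cite[Section~3.C]{MOA} states that in this case
\[
  \sum_i\varphi(x_i)\ge\sum_i\varphi(y_i)
\]
for every strictly convex function $\varphi$ on an interval containing all the coordinates, with equality only if $x$ is a permutation of $y$.

\section{Balancing through Closed Walks}\label{sec:main}

\begin{definition}
For $d$-tuples $\bn,\bm$ of positive integers, $\bn$ \emph{log-majorizes} $\bm$ if $(\log n_i)_i$ majorizes $(\log m_i)_i$. In particular, the two tuples then have the same product.
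\end{definition}

\begin{theorem}[{Zhang~\cite[Theorem~3.2]{ZhangProduct}}]\label{thm:main}
Suppose that $\bn$ log-majorizes $\bm$. Take $X=P$, or take $X=C$ provided that all entries of both tuples are at least $3$. Then every finite connected graph $H$ satisfies
\[
  \tau(H\square X_{\bn})\le\tau(H\square X_{\bm}),
\]
and the two sides are equal if and only if $\bn$ is a permutation of $\bm$.
\end{theorem}

Every tuple with product $n^d$ log-majorizes $(n,\ldots,n)$, so equal sides are uniquely optimal at that volume.

\subsection{From heat traces to spanning trees}

The first lemma is a standard integral formula, also used in~\cite{ZhangProduct}.

\begin{lemma}\label{lem:integral}
Connected graphs $G,G'$ with equally many vertices satisfy
\[
  \log\frac{\tau(G')}{\tau(G)}=\int_0^\infty\bigl(h_G(t)-h_{G'}(t)\bigr)\frac{dt}{t}.
\]
\end{lemma}

\begin{proof}
Pair the positive eigenvalues $\lambda$ of $L_G$ with the positive eigenvalues $\lambda'$ of $L_{G'}$, and sum Frullani's identity
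$\log(\lambda'/\lambda)=\int_0^\infty(e^{-\lambda t}-e^{-\lambda't})\,dt/t$
over the pairs. The Matrix--Tree Theorem identifies the left side, and the zero eigenvalues cancel in $h_G-h_{G'}$.
\end{proof}

\subsection{Bridges and the one-dimensional traces}

A \emph{bridge} is a walk $\gamma$ on $\Z$ with steps $\pm1$ that starts and ends at $0$. Its length $|\gamma|$ is even, and its \emph{range} $r(\gamma)$ is the number of distinct integers it visits. We include the bridge of length $0$, which is the only one of range $1$.

\begin{lemma}\label{lem:walks}
For integers $s\ge1$ and $k\ge0$,
\[
  \sum_{j=0}^{s-1}a_j^k=
  \begin{cases}
    \displaystyle\sum_{|\gamma|=k}\max\bigl(s,r(\gamma)\bigr),& k\text{ even},\\[3ex]
    2^k,& k\text{ odd}.
  \end{cases}
\]
\end{lemma}

\begin{proof}
The sum over $j\ge1$ is the trace of the $k$th power of the adjacency matrix of the path on $\{1,\ldots,s-1\}$. It therefore counts the closed walks of length $k$ in that set, each with a specified starting point. Every such walk is a translate of exactly one bridge. A bridge of range $r$ occupies $r$ consecutive integers, so $\max(s-r,0)$ of its translates fit in the set. Thus
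\begin{equation}\label{eq:translates}
  \sum_{j=1}^{s-1}a_j^k=\sum_{|\gamma|=k}\max\bigl(s-r(\gamma),0\bigr).
\end{equation}
For odd $k$ there are no bridges, and only $a_0^k=2^k$ remains.

For even $k$, we claim that
\begin{equation}\label{eq:reflection}
  a_0^k=2^k=\sum_{|\gamma|=k}r(\gamma).
\end{equation}
The right side counts pairs $(\gamma,v)$ in which $\gamma$ visits $v$. Given such a pair, reverse the sign of every step after the first visit to $v$. The result is a walk from $0$ to $2v$. Conversely, each of the $2^k$ walks of length $k$ from $0$ ends at an even integer $2v$, and so must visit $v$; the same reflection recovers $(\gamma,v)$. This bijection proves~\eqref{eq:reflection}. Adding~\eqref{eq:translates} and~\eqref{eq:reflection} completes the proof.
\end{proof}

\begin{lemma}\label{lem:convex}
Fix $t>0$ and $X\in\{P,C\}$. There are constants $c\ge0$ and $w_1,w_2,\ldots>0$ such that the function
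\begin{equation}\label{eq:F}
  F(x)=c+\sum_{r\ge1}w_r\max(x,r),\qquad x\ge1,
\end{equation}
is finite and satisfies $F(s)=h_{X_s}(t)$ for every admissible side length $s$. Moreover, $\varphi(u)=\log F(e^u)$ is strictly convex on $[0,\infty)$.
\end{lemma}

\begin{proof}
Expand the exponentials inside the sums in~\eqref{eq:traces} and apply Lemma~\ref{lem:walks}:
\begin{align}
  h_{P_s}(t)&=e^{-2t}\sinh 2t+e^{-2t}\sum_\gamma\frac{t^{|\gamma|}}{|\gamma|!}\max\bigl(s,r(\gamma)\bigr),\label{eq:path}\\
  h_{C_s}(t)&=e^{-4t}\sum_\gamma\frac{t^{|\gamma|/2}}{(|\gamma|/2)!}\max\bigl(s,r(\gamma)\bigr).\label{eq:cycle}
\end{align}
Grouping the bridges by range gives the form~\eqref{eq:F}, with coefficients independent of $s$. Each $w_r$ is positive because the bridge going straight to $r-1$ and back has range $r$. Also $\sum_r rw_r\le h_{X_s}(t)<\infty$, so $F$ is finite.

On an interval $[p,p+1]$ with integer $p\ge1$, we have $F(x)=A_p+B_px$, where
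\[
  A_p=c+\sum_{r>p}rw_r>0,\qquad B_p=\sum_{r\le p}w_r>0.
\]
Hence $\varphi$ is continuous and piecewise smooth, and its right derivative at $u=\log x$ is
\[
  \Bigl(1+\frac{A_p}{B_p\,x}\Bigr)^{-1},\qquad p=\lfloor x\rfloor.
\]
Since $A_p$ decreases and $B_p$ increases with $p$, this derivative is strictly increasing in $x$. Therefore $\varphi$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\bn$ is a permutation of $\bm$, the two graphs are isomorphic. Otherwise, fix $t>0$ and apply Karamata's inequality to the function $\varphi$ of Lemma~\ref{lem:convex}. After exponentiating, we obtain
\begin{equation}\label{eq:order}
  h_{H\square X_{\bn}}(t)=h_H(t)\prod_iF(n_i)>h_H(t)\prod_iF(m_i)=h_{H\square X_{\bm}}(t).
\end{equation}
This holds for all $t>0$, and the two graphs are connected with equally many vertices. Lemma~\ref{lem:integral} gives $\tau(H\square X_{\bm})>\tau(H\square X_{\bn})$.
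\end{proof}

\section{A Quantitative Comparison for Boxes}\label{sec:quant}

The constant term in~\eqref{eq:path} measures the cost of the free boundary. Following~\cite[Section~6]{ZhangProduct}, let
\[
  \sigma(\bn)=\sum_{i=1}^d\prod_{j\ne i}n_j,
\]
which is half the number of edges of $\Z^d$ leaving a box with sides $\bn$. If $\bn$ log-majorizes $\bm$, then $\sigma(\bn)\ge\sigma(\bm)$, by Karamata's inequality for $e^{-u}$. We need one more standard fact~\cite[Section~3.C]{MOA}: a symmetric convex function $\Psi$ on $[0,\infty)^d$ satisfies $\Psi(x)\ge\Psi(y)$ whenever $x$ majorizes $y$.

\begin{proposition}\label{prop:quant}
Let $d\ge2$, let $\bn$ log-majorize $\bm$, and let $H$ be finite and connected. Then
\[
  \log\frac{\tau(H\square P_{\bm})}{\tau(H\square P_{\bn})}
  \ge\frac{\sigma(\bn)-\sigma(\bm)}{2}\sum_{\mu\in\Spec(L_H)}\log\frac{\mu+2d+2}{\mu+2d-2},
\]
where eigenvalues are repeated according to multiplicity. In particular,
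\[
  \log\tau(P_{\bm})-\log\tau(P_{\bn})\ge\frac12\log\frac{d+1}{d-1}\cdot\bigl(\sigma(\bn)-\sigma(\bm)\bigr).
\]
\end{proposition}

\begin{proof}
Fix $t>0$. For paths, \eqref{eq:path} gives $c=(1-e^{-4t})/2$ and $w_1=e^{-2t}$, and
\[
  F(e^u)=c+w_1e^u+\sum_{r\ge2}w_re^{\max(u,\log r)},\qquad u\ge0.
\]
Multiply out $\prod_iF(e^{u_i})$. Every term is a positive multiple of the exponential of a convex function of $(u_1,\ldots,u_d)$, and so is convex. The $d$ terms that take $c$ from one factor and $w_1e^{u_j}$ from each other factor add up to $cw_1^{d-1}\sigma(e^{u_1},\ldots,e^{u_d})$. The sum of all remaining terms is convex and symmetric, so its value at $(\log n_i)_i$ is at least its value at $(\log m_i)_i$. Consequently,
\[
  h_{P_{\bn}}(t)-h_{P_{\bm}}(t)
  \ge\frac{e^{-(2d-2)t}-e^{-(2d+2)t}}{2}\bigl(\sigma(\bn)-\sigma(\bm)\bigr).
\]
Multiply by $h_H(t)=\sum_\mu e^{-\mu t}$ and integrate against $dt/t$. Lemma~\ref{lem:integral} evaluates the left side and Frullani's identity the right. The last assertion is the case in which $H$ has one vertex.
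\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\paragraph{Other spectral functionals.}
Inequality~\eqref{eq:order} is the same pointwise heat-trace order that is obtained in~\cite{ZhangProduct}. The comparisons of shifted determinants, inverse spectral moments, and total effective resistance deduced from it there~\cite[Section~3.3]{ZhangProduct} therefore also no longer depend on special functions.

\paragraph{The role of theta functions.}
By~\eqref{eq:F}, the second difference $F(r+1)-2F(r)+F(r-1)$ equals $w_r$, a weighted count of the bridges of range $r$. The continuous counterpart is the classical expression for the density of the range of a Brownian bridge in terms of derivatives of the theta function~\cite{BPY}. For graphs, the positivity is already present in the finite count.

\paragraph{The best boundary coefficient.}
We do not claim that Proposition~\ref{prop:quant} is sharp. For $d=2$ its coefficient is $\frac12\log3$, whereas the optimal one is $\log(1+\sqrt2)$~\cite{ZhangRect}. We leave open the optimal coefficient for $d\ge3$.

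\end{document}
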